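\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{The decay $h\to\phi^0\phi^0$ in the LRTH model under the Higgs mass and the LHC dilepton data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we derive an analytic upper bound on the decay of the Higgs boson into two light
pseudoscalars $\phi^0$ in the left-right twin Higgs (LRTH) model, using the one-loop potential that defines
the minimal model. We find that
(a) the Higgs mass obeys a sum rule, valid to all orders in $v/f$, from which the ultraviolet logarithm of
the top sector cancels;
(b) for the standard cutoff $\Lambda=4\pi f$ the sum rule requires $\hat f<3.75f$, so that the LHC
dilepton data imply $f>2.38$ TeV for any top mixing parameter $M$;
(c) for every $m_{\phi^0}<m_h/2$ one then has $Br(h\to\phi^0\phi^0)<0.20\%$, or $0.65\%$ if
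$\Lambda=2\pi f$, to be compared with the earlier LRTH bound of $30\%$ and the best direct limits of about $4\%$;
and (d) the cross section of $e^+e^-\to Zh\to Z\phi^0\phi^0$ at $\sqrt s=250$ GeV is below $0.5$ fb for
$\Lambda=4\pi f$, and a signal at a Higgs factory would require a $Z_H$ boson lighter than about 8 TeV.
\end{abstract}

\maketitle

\section{Introduction}

Fourteen years after its discovery \cite{disc}, the 125 GeV Higgs boson continues to behave as the Standard
Model (SM) predicts \cite{comb}. Its small width still leaves room for decays into new light particles.
Such particles are common in models that protect the Higgs mass by making $h$ a pseudo-Goldstone boson.

Twin Higgs models \cite{twin} belong to this class. In the left-right twin Higgs (LRTH) model
\cite{lrth,GS} the twin symmetry is parity, and there are two symmetry-breaking scales, $f$ and $\hat f$.
The spectrum includes a top partner $T$, heavy gauge bosons $W_H$ and $Z_H$, and a pseudoscalar $\phi^0$.
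The mass of $\phi^0$ comes only from a soft term and can naturally lie below $m_h/2$.

Liu and Xiao \cite{LX} studied this case with $\hat f=5f$. From a fit to the early Higgs signal strengths
they obtained $Br(h\to\phi^0\phi^0)\le30\%$ at $3\sigma$, and they predicted sizable signals at the LHC and
at an $e^+e^-$ collider. Model-independent limits have improved since then. Coupling fits restrict
undetected decays to about $12\%$ \cite{nature}. Direct searches give limits between $4\%$ and $25\%$ on the
four-$b$ final state \cite{4b}, and between $0.2\times10^{-4}$ and $4.0\times10^{-4}$ on
$b\bar b\mu^+\mu^-$ \cite{bbmm}. Other final states have been explored as well \cite{other}. For a particle
that decays like $\phi^0$, the strongest limits on $Br(h\to\phi^0\phi^0)$ known to us are about $4\%$.

In this paper we show that the minimal LRTH model allows much less. The $h\phi^0\phi^0$ coupling is fixed by
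$v/f$, while dilepton searches bound $f^2+\hat f^2$ from below. An upper bound on $\hat f/f$ would connect
the two, and the Higgs mass supplies one.

Several ingredients of this argument are known. Goh and Su \cite{GS} determined $\hat f$ from the vacuum
condition, and Jung and Lee \cite{JL} combined that condition with the $\rho$ parameter. Both works precede
the measurement of $m_h$. The leading relation between $m_h$, $v/f$ and the breaking of the twin symmetry
underlies the usual estimate of twin Higgs tuning \cite{frat}. The closest idea is due to Yu \cite{Yu1}, who
used $m_h$ to fix the ratio of the two scales at leading logarithm in a mirror model with two twin Higgs
fields. He also applied dilepton limits to a $T$-parity variant of the LRTH model \cite{Yu2}. What we add is
the complete one-loop sum rule for the LRTH model, an inequality that holds for all values of the parameters
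$M$ and $\mu_r$, and the resulting bound on the exotic decay. No parameter scan is needed.

In Sec.~II we describe the model and derive the couplings of $\phi^0$. Section III contains the decay width,
the limit on the $Z_H$ mass, the sum rule and the bound. Collider consequences follow in Sec.~IV and our
conclusions in Sec.~V. The properties of the loop functions are proved in the Appendix.

\section{The left-right twin Higgs model}

\subsection{Fields, masses and potential}

We use the model as defined in Ref.~\cite{GS}. The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$,
with couplings $g$, $g$ and $g_1$. Two nonlinear multiplets $H=(H_L,H_R)$ and $\hat H=(\hat H_L,\hat H_R)$
satisfy $|H|=f$ and $|\hat H|=\hat f$. The doublet $\hat H_L$ is inert. After the phase of $H_L$ is gauged
away, the remaining neutral fields are
\begin{equation}
H=\left(0,\;if\sin\tilde x,\;0,\;f\cos\tilde x\,e^{i\alpha}\right)^{\rm T},\quad
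\hat H=\left(0,0,0,\hat fe^{i\hat\alpha}\right)^{\rm T},\quad
\tilde x=x+\frac{h}{\sqrt2f}.
\label{eq:fields}
\end{equation}
We define $v$ by $m_W=gv/2$, so that $v=\sqrt2f\sin x$, and we write
\begin{equation}
\xi=\sin^2x=\frac{v^2}{2f^2},\qquad w=\frac{\hat f^2}{f^2},\qquad
r=\frac{\hat f^2}{\hat f^2+f^2\cos^2x}.
\end{equation}
The $hWW$ coupling relative to the SM is $\kappa_V=\sqrt{1-\xi}$. The data therefore allow us to take
$\xi<1/2$ throughout.

The top sector has a Yukawa coupling $y$ and a vector-like mass $M$. Up to phases, its mass matrix is
$\left(\begin{smallmatrix}0&yf\sin x\\ yf\cos x&M\end{smallmatrix}\right)$.
The charged gauge bosons have $m_W^2=g^2f^2\xi/2$ and $m_{W_H}^2=g^2[\hat f^2+f^2(1-\xi)]/2$. The neutral
mass-squared matrix is $(m_W^2u_Lu_L^{\rm T}+m_{W_H}^2u_Ru_R^{\rm T})/g^2$, with $u_L=(g,0,-g_1)$ and
$u_R=(0,g,-g_1)$. Here $g_1^2=g^2s_w^2/c_{2w}$, where $s_w=\sin\theta_w$, $c_w=\cos\theta_w$ and
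$c_{2w}=\cos2\theta_w$.

These states form three pairs, $(t,T)$, $(W,W_H)$ and $(Z,Z_H)$. The sum $S_i$ and the product $P_i$ of the
two squared masses in each pair are
\begin{align}
S_t&=M^2+y^2f^2, & P_t&=y^4f^4\,\xi(1-\xi),\nonumber\\
S_W&=\tfrac12g^2f^2(1+w), & P_W&=\tfrac14g^4f^4\,[\,w\xi+\xi(1-\xi)\,],\label{eq:SP}\\
S_Z&=\frac{c_w^2}{c_{2w}}S_W, & P_Z&=\frac{P_W}{c_{2w}}.\nonumber
\end{align}
The twin mechanism is the statement that the sums do not depend on $\xi$.

The potential consists of the Coleman-Weinberg term \cite{CW} and a soft term,
\begin{equation}
V=\sum_k\frac{n_k\,m_k^4}{64\pi^2}\left(\ln\frac{m_k^2}{\Lambda^2}-\frac32\right)
-\mu_r^2\left(H_R^\dagger\hat H_R+{\rm h.c.}\right),
\label{eq:V}
\end{equation}
where $n_k=-12,\,6,\,3$ for each member of the top, charged and neutral pair, respectively. The standard
cutoff is $\Lambda=4\pi f$, with $\Lambda=2\pi f$ as an alternative \cite{GS}. The effective theory must
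contain the $Z_H$, so we always require $\Lambda^2\ge S_Z$.

\subsection{The mass and couplings of $\phi^0$}

With $A_R=(g_1W_1-gW_R^3)/2$, where $W_1$ is the $U(1)_{B-L}$ gauge field, the part of the Lagrangian that
involves the two phases is
\begin{equation}
{\cal L}=f^2\cos^2\tilde x\,(\partial\alpha-A_R)^2+\hat f^2(\partial\hat\alpha-A_R)^2
+2\mu_r^2f\hat f\cos\tilde x\cos\theta,\qquad \theta=\alpha-\hat\alpha .
\label{eq:L}
\end{equation}
The loop term in Eq.~(\ref{eq:V}) does not depend on $\theta$.

To identify the physical pseudoscalar one must remove its mixing with the vector fields, a point stressed for
the simplest little Higgs model in Ref.~\cite{He}. We choose the gauge $\alpha=r\theta$,
$\hat\alpha=(r-1)\theta$. The mixing term is then proportional to $rf^2\cos^2x+(r-1)\hat f^2$, which
vanishes. The kinetic term is $rf^2\cos^2x\,(\partial\theta)^2$, and hence
\begin{equation}
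\phi^0=\sqrt{2r}\,f\cos x\;\theta,\qquad m_{\phi^0}^2=\frac{\mu_r^2\hat f}{rf\cos x}.
\label{eq:mphi}
\end{equation}
Expanding Eq.~(\ref{eq:L}) to first order in $h$ gives
\begin{equation}
{\cal L}_{h\phi^0\phi^0}=-\frac{\tan x}{\sqrt2f}\,h
\left[r\,(\partial\phi^0)^2-\frac12m_{\phi^0}^2(\phi^0)^2\right].
\label{eq:cubic}
\end{equation}

The light fermions get their masses from operators that contain one $H_L$ and one $H_R$ \cite{GS}. These
masses are proportional to $\sin\tilde x\cos\tilde x\,e^{\pm i\alpha}$, with opposite signs for up-type and
down-type fermions. In units of $m_f/v$, the scalar coupling of $h$ and the pseudoscalar coupling of $\phi^0$
are therefore
\begin{equation}
\kappa_F=\frac{1-2\xi}{\sqrt{1-\xi}},\qquad g_\phi=\pm\sqrt r\,\tan x .
\label{eq:kappa}
\end{equation}
The determinant of the top mass matrix has the same field dependence and does not contain $M$. By the
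low-energy theorem \cite{SVVZ}, the $t$ and $T$ loops together act on the gluon couplings like one heavy
quark with the couplings (\ref{eq:kappa}).

Thus $\phi^0$ decays like the pseudoscalar of a type-I two-Higgs-doublet model, with
\begin{equation}
\Gamma(\phi^0\to f\bar f)=\frac{N_c\,g_\phi^2m_f^2m_{\phi^0}}{8\pi v^2}\sqrt{1-\frac{4m_f^2}{m_{\phi^0}^2}} .
\end{equation}
Well above threshold the $b\bar b$ mode takes $80$--$85\%$ of the width, and
$\Gamma(\mu^+\mu^-)/\Gamma(b\bar b)\simeq3\times10^{-4}$. The best limit of Ref.~\cite{bbmm} then corresponds
to $Br(h\to\phi^0\phi^0)$ of roughly $4$--$5\%$.

\section{The decay $h\to\phi^0\phi^0$ and the LHC data}

Our inputs are $m_h=125.2$ GeV, $m_W=80.37$ GeV, $v=246.2$ GeV, $s_w^2=0.231$ and
$\Gamma_{\rm SM}(h)=4.10$ MeV \cite{YR}. The parameters $f$, $\hat f$, $M$ and $m_{\phi^0}<m_h/2$ are left
free.

\subsection{The decay width}

On shell the two pseudoscalar momenta satisfy $2p_1\cdot p_2=m_h^2-2m_{\phi^0}^2$. The amplitude that follows
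from Eq.~(\ref{eq:cubic}), and the width, are
\begin{equation}
\lambda=\frac{\xi}{v\sqrt{1-\xi}}\left[r\,(m_h^2-2m_{\phi^0}^2)+m_{\phi^0}^2\right],\qquad
\Gamma(h\to\phi^0\phi^0)=\frac{\lambda^2}{32\pi m_h}\sqrt{1-\frac{4m_{\phi^0}^2}{m_h^2}} .
\label{eq:width}
\end{equation}
For $r\to1$ and $m_{\phi^0}\to0$ this reproduces the known width into a Goldstone singlet of the
$SO(6)/SO(5)$ model \cite{FPRU}. In the same limit and at small $\xi$, the vertex used in Ref.~\cite{LX} is
$26/27$ of ours. That work has $8\pi$ in place of $32\pi$ in the width, so its result is about $3.7$ times
larger than Eq.~(\ref{eq:width}).

The square bracket in Eq.~(\ref{eq:width}) is positive and increases with $r$. It is at most $rm_h^2$ when
$r\ge1/2$. For all $m_{\phi^0}<m_h/2$ we thus have
\begin{equation}
\Gamma(h\to\phi^0\phi^0)\le\frac{m_h^3}{32\pi v^2}\,\frac{[\xi\max(r,\frac12)]^2}{1-\xi},
\qquad\frac{m_h^3}{32\pi v^2}=0.3221\ {\rm GeV}.
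\label{eq:wbound}
\end{equation}
The other partial widths scale with $\kappa_V^2$ or $\kappa_F^2$, except for $\gamma\gamma$ and $Z\gamma$,
which make up less than $0.4\%$ of the total. Since $\kappa_V^2\ge\kappa_F^2\ge1-3\xi$, their sum obeys
\begin{equation}
\Gamma_{\rm rest}\ge(1-3\xi)\times4.08\ {\rm MeV}.
\label{eq:rest}
\end{equation}

\subsection{The dilepton limit on $Z_H$}

In the narrow-width approximation the dilepton rate of a neutral vector boson is $c_uw_u+c_dw_d$
\cite{cucd}. The parton luminosities $w_{u,d}$ are positive and depend only on the mass. The coefficients
$c_{u,d}$ are the squared quark couplings multiplied by the leptonic branching ratio.

Combining its 13 and 13.6 TeV data, CMS excludes at $95\%$ C.L. a $Z'_\psi$ boson below $5.1$ TeV
\cite{CMSZ}. (The corresponding ATLAS limit is $4.8$ TeV \cite{ATLASZ}.) This benchmark has
$c_u=c_d=0.79\times10^{-3}$. For the left-right boson decaying only into SM fermions, the same paper lists
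$c_u=1.39\times10^{-3}$, $c_d=2.44\times10^{-3}$ and $\Gamma/m=2.07\%$.

The $Z_H$ has these left-right couplings, but it has more decay channels. It couples with the hypercharge
coupling $g_Y$ to
\begin{equation}
Q=a\,T_{3R}-\frac{B-L}{2a},\qquad a^2=\frac{c_{2w}}{s_w^2}=2.33 .
\end{equation}
For massless products its width is $g_Y^2m_{Z_H}\Sigma/(24\pi)$, where $\Sigma$ counts $Q^2$ for each Weyl
fermion and $Q^2/2$ for each complex scalar. The contributions to $\Sigma$ are
\begin{itemize}
\item $12.1$ from the SM fermions;
\item at most $3.57$ from the three right-handed neutrinos;
\item at most $1.15$ from the vector-like quark;
\item at most $0.31$ from $H_L$, $\hat H_L$ and $\phi^\pm$, which includes $W^+W^-$ and $Zh$;
\item at most $0.6\,\xi$ from $h\phi^0$.
\end{itemize}
The channel $W_HW_H$ is closed, and there is no tree-level $Z_HW_HW$ or $Z_HW_H\phi^\pm$ vertex. Hence
$\Sigma<17.5$, and the leptonic branching ratio keeps at least $69\%$ of its tabulated value:
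\begin{equation}
c_u>0.95\times10^{-3},\qquad c_d>1.68\times10^{-3},\qquad \Gamma_{Z_H}/m_{Z_H}\le3\% .
\end{equation}

Both coefficients exceed those of the $Z'_\psi$, and a width of this size has a negligible effect on limits in
the $(c_d,c_u)$ plane \cite{cucd,CMSZ}. We conclude that $m_{Z_H}>5.1$ TeV. It is convenient to express this
limit through
\begin{equation}
\epsilon\equiv\frac{m_W^2}{S_W}=\frac{\xi}{1+w}
=\frac{c_w^2}{c_{2w}}\,\frac{m_W^2}{m_Z^2+m_{Z_H}^2}
\le3.55\times10^{-4}\left(\frac{5.1\ {\rm TeV}}{m_{Z_H}}\right)^2 .
\label{eq:eps}
\end{equation}
By itself Eq.~(\ref{eq:eps}) does not restrict $\xi$, because $w$ could be large.

\subsection{A sum rule for the Higgs mass}

Consider a pair with squared masses $a<b$, and put $\Delta=b-a$ and $\rho=b/a$. We define
\begin{equation}
\ell=\frac1\Delta\int_a^b ds\,\ln\frac{\Lambda^2}{s},\qquad
j=\frac{\rho+1}{\rho-1}\ln\rho-2\ \ge0 .
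\label{eq:lj}
\end{equation}
Only $\ell$ depends on the cutoff. Let primes denote derivatives with respect to $\xi$. The Appendix shows
that the loop term $V_1$ of Eq.~(\ref{eq:V}) satisfies
\begin{equation}
V_1'=\sum_{i=t,W,Z}\frac{n_i}{32\pi^2}\,\ell_iP_i',\qquad
V_1''=\sum_{i=t,W,Z}\frac{n_i}{32\pi^2}\left[\ell_iP_i''-j_i\left(\frac{P_i'}{\Delta_i}\right)^2\right].
\label{eq:derivs}
\end{equation}

At the minimum $V'=0$, and $(d\xi/dh)^2=2\xi(1-\xi)/f^2$. We are free to add any multiple of $V'$ to $V''$,
and we choose
\begin{equation}
m_h^2=\frac{2\xi(1-\xi)}{f^2}\,{\cal D}V,\qquad
{\cal D}=\frac{d^2}{d\xi^2}+\frac{2}{1-2\xi}\,\frac{d}{d\xi}.
\label{eq:D}
\end{equation}
The operator ${\cal D}$ annihilates the left-right symmetric combination $\xi(1-\xi)$. From
Eq.~(\ref{eq:SP}),
\begin{equation}
{\cal D}P_t=0,\qquad {\cal D}P_W=c_{2w}\,{\cal D}P_Z=\frac{g^4f^4w}{2(1-2\xi)} .
\end{equation}
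The cutoff logarithm $\ell_t$ of the top sector has therefore dropped out. The soft term is
$V_\mu=-2\mu_r^2f\hat f\sqrt{1-\xi}$, and Eq.~(\ref{eq:mphi}) gives $V_\mu'=rf^2m_{\phi^0}^2$ and
$V_\mu''=V_\mu'/[2(1-\xi)]$.

Collecting the terms and using $f^2\xi=v^2/2$, we obtain the sum rule
\begin{equation}
\frac{m_h^2}{(1-\xi)\,m_0^2}=\frac{2Kw}{1-2\xi}+R_t-R_g
+\frac{r\xi\,(5-6\xi)}{(1-\xi)(1-2\xi)}\,\frac{m_{\phi^0}^2}{m_0^2}.
\label{eq:sum}
\end{equation}
Here $m_0^2=3m_W^4/(8\pi^2v^2)=26.15\ {\rm GeV}^2$, and
\begin{equation}
K=2\ell_W+\frac{\ell_Z}{c_{2w}},\qquad
R_t=\frac{4q_t^2}{m_W^4}\,j_t,\qquad
R_g=2j_W+\frac{q_Z^2}{m_W^4}\,j_Z,\qquad q_i=\frac{\xi P_i'}{\Delta_i},
\end{equation}
where we used $q_W=m_W^2$. Equation (\ref{eq:sum}) is exact for the potential (\ref{eq:V}).

There are two simple checks. For $m_T\gg m_t$, the term $m_0^2R_t$ contains the familiar correction
$3m_t^4\ln(m_T^2/m_t^2)/(2\pi^2v^2)$. Also, at small $\xi$ the gauge part of $V_1'/f^2$ is
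$3g^2m_{W_H}^2K/(64\pi^2)$. This equals the loop-induced squared mass of the inert doublet in Eq.~(30) of
Ref.~\cite{GS}, as it must, since the gauge fields do not distinguish $H_L$ from $\hat H_L$.

The measured Higgs mass gives $m_h^2/m_0^2<600$. The only negative term on the right of Eq.~(\ref{eq:sum}) is
$-R_g$, and it is small. The sum rule therefore limits $w$ from above.

\subsection{The upper bound}

For $\epsilon\le3.55\times10^{-4}$, the Appendix establishes
\begin{align}
2K&\ge7.71\left[1.18+\ln(\Lambda^2/S_Z)\right],\label{eq:K}\\
0\le R_g&\le3.7\left[\ln(1/\epsilon)-1.9\right],\label{eq:Rg}\\
R_t&\ge4\,\frac{m_t^4}{m_W^4}\left(\frac{1-2\xi}{1-\xi}\right)^2\left[\ln\frac{1-\xi}{\xi}-2\right].
\label{eq:Rt}
\end{align}
None of these bounds involves $M$. Because $\Lambda^2/S_Z=3.2825\,(\Lambda/f)^2/(1+w)$, the first can be
written as
\begin{equation}
2K\ge7.71\,[L-\ln(1+w)],\qquad
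L=\begin{cases}7.43,&\Lambda=4\pi f,\\ 6.04,&\Lambda=2\pi f.\end{cases}
\end{equation}
The condition $\Lambda^2\ge S_Z$ implies $L-\ln(1+w)>1.17$ and $1+w<519$. We now proceed in two steps.

\emph{First step: no information on the top sector.}
Suppose that $\xi\ge\xi_1$. Then $1+w\ge\xi_1/(3.55\times10^{-4})$ and $1/\epsilon\le(1+w)/\xi_1$. Multiply
Eq.~(\ref{eq:sum}) by $1-2\xi$ and drop $R_t$ and the last term, both of which are non-negative. The result is
\begin{equation}
600>\Psi(w)\equiv7.71\,w\,[L-\ln(1+w)]-3.7\left[\ln\frac{1+w}{\xi_1}-1.9\right].
\label{eq:Psi}
\end{equation}
In the allowed range $d\Psi/dw>1.3-3.7/(1+w)$, which is positive for $w>2$. It is enough to test the smallest
value of $w$:
\begin{enumerate}
\item For $\Lambda=4\pi f$ and $\xi_1=0.007$, we have $w\ge18.7$ and $\Psi\ge619$.
\item For $\Lambda=2\pi f$ and $\xi_1=0.012$, we have $w\ge32.8$ and $\Psi\ge614$.
\item For an arbitrary cutoff with $\Lambda^2\ge S_Z$, we replace $L-\ln(1+w)$ by $1.18$. With $\xi_1=0.025$,
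we have $w\ge69.4$ and $\Psi\ge608$.
\end{enumerate}
Each case contradicts Eq.~(\ref{eq:Psi}), and so $\xi<\xi_1$.

\emph{Second step: including the top loop.}
A one-loop calculation does not fix the scale at which $m_t$ should be evaluated. We assume only that the mass
in the loop satisfies $m_t\ge140$ GeV. This covers the pole mass and also the running mass at 2 TeV, which is
about 144 GeV \cite{run}.

For both benchmark cutoffs we now know that $\xi<0.012$. Equation (\ref{eq:Rt}) then gives
$R_t\ge35.9\,[\ln(1/\xi)-2.02]$. Using $\xi=\epsilon(1+w)$, we find
\begin{align}
R_t-R_g&\ge32.2\ln(1/\xi)-65.5-3.7\ln(1+w)\nonumber\\
&=32.2\ln(1/\epsilon)-65.5-35.9\ln(1+w)\ \ge\ 190-35.9\ln(1+w).
\end{align}
The first line shows that $R_t-R_g>0$, since $\xi<0.012$ and $1+w<519$. Multiplying Eq.~(\ref{eq:sum}) by
$1-\xi>0.988$, we arrive at
\begin{equation}
600>\Phi(w)\equiv7.71\,w\,[L-\ln(1+w)]+187-35.5\ln(1+w).
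\label{eq:Phi}
\end{equation}
The derivative is $d\Phi/dw=7.71\,[L-1-\ln(1+w)]-27.8/(1+w)$. It is positive for $w\ge21$ because
$L-\ln(1+w)>1.17$, and it is also positive for $14\le w\le21$ by direct substitution.

Now $\Phi(14)=600.5$ for $\Lambda=4\pi f$, and $\Phi(25)=607.5$ for $\Lambda=2\pi f$. Hence
\begin{equation}
\hat f^2/f^2<w_{\max}=\begin{cases}14,&\Lambda=4\pi f,\\ 25,&\Lambda=2\pi f.\end{cases}
\label{eq:wmax}
\end{equation}
The commonly used choice $\hat f=5f$ is thus not compatible with $m_h=125$ GeV at the standard cutoff.

It remains to insert this into the width. We have $\xi r=\epsilon w/(1-\epsilon)$ and
$\xi/2=\epsilon(1+w)/2$, and both are below $\epsilon w_{\max}/(1-\epsilon)$. Equations (\ref{eq:wbound}),
(\ref{eq:rest}) and (\ref{eq:eps}) then yield our main result,
\begin{equation}
Br(h\to\phi^0\phi^0)<0.20\%\times\left(\frac{5.1\ {\rm TeV}}{m_{Z_H}}\right)^4\le0.20\%
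\qquad(\Lambda=4\pi f),
\label{eq:main}
\end{equation}
for every $M$ and every $m_{\phi^0}<m_h/2$. Table \ref{tab:1} collects the bounds from both steps.

\begin{table}[ht]
\caption{Bounds for $m_{Z_H}>5.1$ TeV, the $95\%$ C.L. dilepton limit. They hold for all $M$ and all
$m_{\phi^0}<m_h/2$. The last three rows use only the first step, with $r\le1$ in Eq.~(\ref{eq:wbound}).}
\label{tab:1}
\begin{center}
\begin{tabular}{|c|c|cccc|}\hline
Cutoff & $m_t$ in the loop & $\xi$ & $f$ (TeV) & $\Gamma(h\to\phi^0\phi^0)$ (keV) & $Br(h\to\phi^0\phi^0)$\\ \hline
$4\pi f$ & $\ge140$ GeV & $<0.0054$ & $>2.38$ & $<8.1$ & $<0.20\%$\\
$2\pi f$ & $\ge140$ GeV & $<0.0093$ & $>1.81$ & $<26$ & $<0.65\%$\\ \hline
$4\pi f$ & any & $<0.007$ & $>2.08$ & $<16$ & $<0.40\%$\\
$2\pi f$ & any & $<0.012$ & $>1.58$ & $<47$ & $<1.2\%$\\
any $\Lambda^2\ge S_Z$ & any & $<0.025$ & $>1.10$ & $<207$ & $<5.2\%$\\ \hline
\end{tabular}
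\end{center}
\end{table}

The bound (\ref{eq:main}) is close to the best that these inputs permit. Take $\Lambda=4\pi f$, $M=0$,
$m_{Z_H}=5.1$ TeV, $w=13$ and $m_{\phi^0}=10$ GeV. Then $\xi=4.97\times10^{-3}$, $f=2.47$ TeV and $K=18.5$.
The soft term is negligible, and the condition $V'=0$ reads
\begin{equation}
4\,(m_t/m_W)^4(1-2\xi)\,\ell_t=K(w+1-2\xi).
\end{equation}
It is solved by $m_t\simeq143.5$ GeV with $\ell_t\simeq6.43$, close to the running mass at $m_T\simeq2$ TeV.
The right side of Eq.~(\ref{eq:sum}) is then $486+136-22$, which gives $m_h\simeq125$ GeV. At this point
$Br(h\to\phi^0\phi^0)\simeq0.17\%$.

Three remarks define the scope of the result.
\begin{enumerate}
\item
The top-sector cutoff is irrelevant. So is any counterterm $|H_L|^4+|H_R|^4=f^4[1-2\xi(1-\xi)]$, since
${\cal D}$ annihilates it. This removes the largest ultraviolet uncertainty in the potential.

\item
The gauge-sector cutoff does matter, as Table \ref{tab:1} shows. Replacing the constant $3/2$ in
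Eq.~(\ref{eq:V}) by $5/6$ or $1/2$ rescales $\Lambda$ by $0.72$ or $0.61$, which stays between our two
benchmarks. If the cutoff is lowered all the way to $m_{Z_H}$, the bound is only comparable to the direct
limits. An extended model could evade it through a counterterm $|H_L|^2|\hat H_L|^2+|H_R|^2|\hat H_R|^2$ that
cancels $K$, or through an additional soft mass for $H_L$, as in Ref.~\cite{Yu2}.

\item
We use the one-loop potential and the tree-level decay amplitude, and we have not computed higher orders. To
indicate the sensitivity, a $10\%$ reduction of the gauge term in Eq.~(\ref{eq:Phi}) would raise the limit
from $0.20\%$ to about $0.26\%$.
\end{enumerate}

\section{Collider prospects for a light $\phi^0$}

We take $\Lambda=4\pi f$ in this section. The Higgs signal strengths in the $WW^*$, $ZZ^*$ and fermionic
channels lie between $(\kappa_F^4/\kappa_V^2)[1-Br(h\to\phi^0\phi^0)]$ and $\kappa_V^4/\kappa_F^2$, that is,
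between $0.97$ and $1.01$. Present measurements cannot resolve such deviations, so a fit to them would not
strengthen the bound.

At the LHC, the rate of $pp\to Vh\to V+4b$ is governed by
\begin{equation}
C_{4b}^2=\kappa_V^2\,Br(h\to\phi^0\phi^0)\,Br^2(\phi^0\to b\bar b)<2\times10^{-3}.
\end{equation}
Reference \cite{LX} estimated $C_{4b}^2\simeq0.19$ and suggested a search with $300\ {\rm fb}^{-1}$. The
largest rate we find is about a hundred times smaller, and twenty times below the best current sensitivity
\cite{4b}. A signal at the percent level would therefore rule out the minimal model with this cutoff as its
explanation.

At $\sqrt s=250$ GeV the unpolarized Higgsstrahlung cross section is about 240 fb. Summing over all decays of
$\phi^0$, we get
\begin{equation}
\sigma(e^+e^-\to Zh\to Z\phi^0\phi^0)<0.5\ {\rm fb}.
\end{equation}
The $4b$ rate quoted in Ref.~\cite{LX} reaches 120 fb, or about 40 fb after the fit made there.

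A Higgs factory can still test the model, because its projected reach in $h\to4b$ is a few times $10^{-4}$
\cite{LWZ}. An observation would also locate the heavy gauge bosons, since Eq.~(\ref{eq:main}) can be inverted:
\begin{equation}
m_{Z_H}<5.1\ {\rm TeV}\times\left[\frac{0.20\%}{Br(h\to\phi^0\phi^0)}\right]^{1/4}.
\end{equation}
Any branching ratio above $3\times10^{-4}$ requires $m_{Z_H}<8.2$ TeV.

\section{Conclusions}

We have related the decay $h\to\phi^0\phi^0$ in the minimal LRTH model to the masses of the Higgs boson and
the $Z_H$. The derivation is analytic and rests on the one-loop potential of the model. Our findings are as
follows.
\begin{enumerate}
\item
The Higgs mass satisfies the sum rule (\ref{eq:sum}), which contains no ultraviolet logarithm from the top
sector. Together with the dilepton limit, it gives $\hat f<3.75f$ for $\Lambda=4\pi f$ and $\hat f<5f$ for
$\Lambda=2\pi f$.

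\item
The CMS dilepton data imply $m_{Z_H}>5.1$ TeV even when all exotic $Z_H$ decays are open. For
$\Lambda=4\pi f$ this leads to $f>2.38$ TeV, whatever the value of $M$.

\item
For the same cutoff, $Br(h\to\phi^0\phi^0)<0.20\%$ over the whole range $m_{\phi^0}<m_h/2$. This is 150 times
below the earlier LRTH bound and about 20 times below the best direct limit. An explicit solution of the
vacuum and mass conditions reaches $0.17\%$. For $\Lambda=2\pi f$ the bound is $0.65\%$.

\item
The decay is out of reach of present LHC searches. It can be seen at a 250 GeV $e^+e^-$ collider only if the
$Z_H$ is lighter than about 8 TeV, given the projected sensitivity and the standard cutoff.
\end{enumerate}

\appendix

\section{The loop functions and their bounds}

For one pair let
\begin{equation}
U=a^2\left(\ln\frac a{\Lambda^2}-\frac32\right)+b^2\left(\ln\frac b{\Lambda^2}-\frac32\right),\qquad
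L_a=\ln\frac{\Lambda^2}a,\qquad L_b=\ln\frac{\Lambda^2}b .
\end{equation}
The integral in Eq.~(\ref{eq:lj}) is
\begin{equation}
\ell=1+\frac{bL_b-aL_a}{\Delta}=1+L_b-\frac{\ln\rho}{\rho-1}.
\label{eq:ell}
\end{equation}
If $P=ab$ varies at fixed $S=a+b$, then $da=-db=dP/\Delta$ and $d\Delta=-2\,dP/\Delta$. It follows that
\begin{equation}
\frac{dU}{dP}=\frac{2}{\Delta}\left[b(L_b+1)-a(L_a+1)\right]=2\ell,\qquad
\frac{d\ell}{dP}=\frac{2\ell-L_a-L_b}{\Delta^2}=-\frac{j}{\Delta^2}.
\end{equation}
The chain rule gives Eq.~(\ref{eq:derivs}). The inequality $j\ge0$ is the elementary bound
$\ln\rho\ge2(\rho-1)/(\rho+1)$ for $\rho\ge1$. We also use
\begin{equation}
j=\ln\rho-2+\frac{2\ln\rho}{\rho-1},\qquad \rho+\frac1\rho+2=\frac{S^2}{P}.
\label{eq:aux}
\end{equation}

For the charged pair, $\rho_W=1/\epsilon-1>2815$. For the neutral pair,
\begin{equation}
\frac{S_Z^2}{P_Z}=\frac{c_w^4}{c_{2w}}\,\frac{S_W^2}{P_W}=\frac{1.0992}{\epsilon(1-\epsilon)},
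\end{equation}
so that $\rho_W<\rho_Z<1.1/\epsilon$. In both cases $\ln\rho/(\rho-1)<0.003$. Since $b<S$,
Eq.~(\ref{eq:ell}) gives $\ell_i\ge0.997+\ln(\Lambda^2/S_i)$. Therefore
\begin{equation}
K\ge\left(2+\frac1{c_{2w}}\right)\left[0.997+\ln\frac{\Lambda^2}{S_Z}\right]+2\ln\frac{c_w^2}{c_{2w}} .
\end{equation}
With $2+1/c_{2w}=3.8587$ and $\ln(c_w^2/c_{2w})=0.3572$, this implies Eq.~(\ref{eq:K}).

The same estimates give $j_W\le\ln(1/\epsilon)-1.99$ and $j_Z\le\ln(1/\epsilon)-1.89$. From
$\Delta^2=S^2-4P$ and $c_{2w}\le c_w^4$ we get $\Delta_Z\ge(c_w^2/c_{2w})\Delta_W$. Hence
\begin{equation}
q_Z=\frac{m_W^2\Delta_W}{c_{2w}\Delta_Z}\le\frac{m_W^2}{c_w^2},\qquad \frac{q_Z^2}{m_W^4}<1.692,
\end{equation}
and Eq.~(\ref{eq:Rg}) follows.

For the top pair, $S_t^2/P_t\ge1/[\xi(1-\xi)]$ for every $M$, with equality at $M=0$. As $\xi<1/2$,
Eq.~(\ref{eq:aux}) gives $\rho_t\ge(1-\xi)/\xi$, and so $j_t\ge\ln[(1-\xi)/\xi]-2$. Finally,
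\begin{equation}
q_t=\frac{1-2\xi}{1-\xi}\,\frac{m_t^2m_T^2}{m_T^2-m_t^2}\ge\frac{1-2\xi}{1-\xi}\,m_t^2 .
\end{equation}
Together with $j_t\ge0$, these two inequalities prove Eq.~(\ref{eq:Rt}).

\end{document}
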